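\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Hardy spaces determine the dilations]{Hardy spaces determine the dilations of a homogeneous group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruno and van Velthoven that two groups of dilations on a homogeneous group have the same Hardy spaces exactly when their generators are proportional. The proof works directly from the definition of the spaces and treats all $p\in(0,1]$ at once.
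\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$. A matrix $A\in\mathrm{GL}(\g)$ is called \emph{admissible} if it is diagonalizable with positive eigenvalues and the dilations
\[
\delta^A_t=\exp(\ln(t)A),\qquad t>0,
\]
are automorphisms of $\g$, and hence of $G$. The group is \emph{homogeneous} when such a matrix exists.

Every admissible $A$ comes with a scale of Hardy spaces, due to Folland and Stein~\cite{FS}. Write $D^A_tf=t^{-\tr(A)}f\circ\delta^A_{1/t}$, and choose a commutative approximate identity for $A$, that is, a Schwartz function $\phi_A$ of integral $1$ whose dilates $D^A_t\phi_A$ commute under convolution; such functions exist by~\cite{Gl,Dz}. For $p\in(0,1]$ one sets
\[
M_Af=\sup_{t>0}|f\ast D^A_t\phi_A|,\qquad H^p_A=\{f\in\Ss'\colon M_Af\in L^p\}.
\]
The space $H^p_A$ does not depend on which commutative approximate identity is chosen \cite[Corollary~4.17]{FS}.

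\smallskip

This note gives a simpler proof of the following result \cite[Theorem~1.1]{BvV}.

\begin{theorem}[Bruno and van Velthoven]\label{thm:main}
Let $A$ and $B$ be admissible. If $A=cB$ for some $c>0$, then $H^p_A=H^p_B$ for all $p\in(0,1]$. Conversely, if $H^p_A$ and $H^p_B$ are equal as sets for one $p\in(0,1]$, then $A=cB$ for some $c>0$.
\end{theorem}

The substance lies in the converse, and we shall see that the inclusion $H^p_A\subseteq H^p_B$ is enough for it.

On $\mathbb{R}^n$, the expansive matrices with the same Hardy spaces were classified by Bownik \cite[Chapter~1, Theorem~10.5]{Bo}; see~\cite{BW} for the passage to one-parameter groups. Besov, Triebel--Lizorkin and local Hardy spaces are treated in~\cite{CF,KvVV,vVV}, and~\cite{BoV} is a recent survey. For noncommutative $G$, the only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{BvV}. It uses the atomic and grand maximal characterizations of $H^p_A$, a theorem on matrices from~\cite{CF}, and a sequence of specially positioned atoms, which is analyzed separately for $p=1$ and for $p<1$.

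We keep the underlying idea of that proof, which goes back to~\cite{Bo}: after an application of the closed graph theorem, a test function is transported by a degenerating sequence of products of dilations. The final contradiction, a nonzero singular measure in $H^1$, is the one reached for $p=1$ in \cite[proof of Theorem~4.2, Step~2]{BvV}; see also~\cite{vVV}. The simplification comes from three changes. First, the degenerating sequence and its limit are read off from the spectral projections of $A$ and $B$. Second, the test function is chosen after the limit, so that no geometric estimates on supports are needed. Third, the inequality $\|u\|_1\leq\|u\|_\infty^{1-p}\|u\|_p^p$ gives an $H^1$ bound whatever $p$ is, so that the case $p<1$ needs no argument of its own. The resulting proof of the converse quotes no theorem on Hardy spaces.

\smallskip

The paper is arranged as follows. Section~\ref{sec:dil} contains the linear algebra. In Section~\ref{sec:hardy} we derive from the definition the few properties of Hardy spaces that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

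\subsection*{Setting and notation}
We identify $G$ with $\g$ through the exponential map and put $n=\dim\g\geq1$. The group law is then polynomial, the identity element is $0$, the dilations are linear, Lebesgue measure $dx$ is a bi-invariant Haar measure, and $\Ss$ is the usual Schwartz space. We fix a Euclidean norm on $\g$ and write $\langle x\rangle=1+|x|$. Convolution is given by $f\ast k(x)=\int f(y)k(y^{-1}x)\,dy$, read as a pairing when $f\in\Ss'$ and $k\in\Ss$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

For $f\in C_c^\infty$ and a linear map $T\colon\g\to\g$, possibly singular, $T_*f$ denotes the finite measure defined by
\[
\int h\,d(T_*f)=\int h(Tx)f(x)\,dx.
\]
It is concentrated on $T\g$. Note that $(\delta^B_s\delta^A_t)_*f=D^B_sD^A_tf$.

\section{Limits of dilations}\label{sec:dil}

\begin{proposition}\label{prop:limit}
Let $A$ and $B$ be admissible and not proportional. Then there are $s_j,t_j>0$ such that $\delta^B_{s_j}\delta^A_{t_j}$ converges to a linear map $P$ with $P\neq0$ and $\det P=0$.
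\end{proposition}

\begin{proof}
Let $A=\sum_\alpha\alpha E_\alpha$ and $B=\sum_\beta\beta F_\beta$ be the spectral decompositions, so that $\sum_\alpha E_\alpha=\sum_\beta F_\beta=I$. For $c,r>0$,
\[
B-cA=\sum_{\alpha,\beta}(\beta-c\alpha)F_\beta E_\alpha,
\qquad
T_r:=\delta^B_{1/r}\delta^A_{r^c}=\sum_{\alpha,\beta}r^{c\alpha-\beta}F_\beta E_\alpha .
\]
By the first identity, the finite set $\Sigma=\{\beta/\alpha\colon F_\beta E_\alpha\neq0\}$ has at least two elements. We may therefore choose $c\in\{\min\Sigma,\max\Sigma\}$ different from $\tr(B)/\tr(A)$. Let $r\to\infty$ if $c=\min\Sigma$, and $r\to0$ if $c=\max\Sigma$. Every term of $T_r$ with $\beta\neq c\alpha$ then tends to zero, so that
\[
T_r\longrightarrow P:=\sum_{\beta=c\alpha}F_\beta E_\alpha .
\]
Since $c\in\Sigma$, some pair with $\beta=c\alpha$ satisfies $F_\beta PE_\alpha=F_\beta E_\alpha\neq0$, whence $P\neq0$. Finally, $\det T_r=r^{c\tr(A)-\tr(B)}$ is a nonconstant power of $r$ with the finite limit $\det P$, whence $\det P=0$.
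\end{proof}

\section{Hardy spaces on $G$}\label{sec:hardy}
In this section $A$ and $B$ are admissible and $p\in(0,1]$. The lemmas below are of a standard kind, and we prove them in order to rely on the definition alone.

The operator $M_A$ is sublinear and commutes with left translations. Since the dilations are automorphisms, $D^A_r(f\ast k)=D^A_rf\ast D^A_rk$. This and Young's inequality give, for bounded $f$,
\begin{equation}\label{eq:basic}
M_AD^A_rf=D^A_rM_Af,\qquad \|M_Af\|_\infty\leq\|\phi_A\|_1\|f\|_\infty .
\end{equation}
If $f_j\to f$ in $\Ss'$, then $f_j\ast D^A_t\phi_A\to f\ast D^A_t\phi_A$ pointwise for each $t$. Hence $M_Af\leq\liminf_jM_Af_j$, and Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\|M_Af\|_p\leq\liminf_{j\to\infty}\|M_Af_j\|_p .
\end{equation}

\begin{lemma}\label{lem:graph}
If $H^p_A\subseteq H^p_B$, then $\|M_Bf\|_p\lesssim\|M_Af\|_p$ for all $f\in C_c^\infty\cap H^p_A$.
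\end{lemma}

\begin{proof}
We use the closed graph theorem, as in \cite[Lemma~3.3]{BvV}. Let $V$ be the Banach space of continuous functions $g$ with $\|g\|_V=\sup_x|g(x)|/\langle x\rangle<\infty$. Convergence in $V$ implies convergence in $\Ss'$. By~\eqref{eq:fatou}, the space $V\cap H^p_A$ is therefore complete in the metric induced by $\|g\|_V^p+\|M_Ag\|_p^p$, and likewise for $B$. The inclusion $V\cap H^p_A\to V\cap H^p_B$ has closed graph, because both spaces embed continuously in $V$. By the closed graph theorem for $F$-spaces \cite[Theorem~2.15]{Ru} it is continuous, so that
\[
\|M_Bg\|_p^p\lesssim\|g\|_V^p+\|M_Ag\|_p^p,\qquad g\in V\cap H^p_A .
\]
Take $g=f(z^{-1}\,\cdot\,)$ and let $|z|\to\infty$. Then $\|g\|_V\to0$, while the other two terms do not depend on $z$.
\end{proof}

\begin{lemma}\label{lem:ac}
A finite complex measure $\nu$ with $M_B\nu\in L^1$ is absolutely continuous.
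\end{lemma}

\begin{proof}
For $h\in C_c$, dominated convergence gives, as $t\to0$,
\[
\int h\,(\nu\ast D^B_t\phi_B)\,dx=\iint h(y\cdot\delta^B_tz)\,\phi_B(z)\,dz\,d\nu(y)\longrightarrow\int h\,d\nu .
\]
Thus $|\int h\,d\nu|\leq\int|h|\,M_B\nu\,dx$ for all such $h$, which means that $|\nu|\leq M_B\nu\,dx$.
\end{proof}

\begin{lemma}\label{lem:test}
For every nonzero linear map $P\colon\g\to\g$ there is $f\in C_c^\infty\cap H^p_A$ with $P_*f\neq0$.
\end{lemma}

\begin{proof}
Put $L=(n+1)/p$. The group law is polynomial and $\|\delta^A_t\|$ is bounded by a multiple of a power of $1+t$. Hence there is $K>0$ such that
\[
\langle y\cdot\delta^A_tz\rangle^L\lesssim\langle y\rangle^K(1+t)^K\langle z\rangle^K,\qquad y,z\in G,\ t>0.
\]
Let $g\in C_c^\infty$ and $k\in\Ss$. In the formula $g\ast D^A_tk(x)=\int g\big(x\cdot(\delta^A_tz)^{-1}\big)k(z)\,dz$, the integrand vanishes unless $x=y\cdot\delta^A_tz$ with $y\in\supp g$. Therefore
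\begin{equation}\label{eq:decay}
|g\ast D^A_tk(x)|\leq C_{g,k}\,(1+t)^K\langle x\rangle^{-L}.
\end{equation}

Choose an eigenvector $X$ of $A$ with $PX\neq0$, say $AX=\alpha X$, and an integer $N\geq K/\alpha$. Let $X$ also denote the corresponding left-invariant vector field, and $\widetilde X$ the right-invariant one. Given $\psi\in C_c^\infty$, set $f=X^N\psi$. As $(Xg)\ast k=g\ast\widetilde Xk$ and $\widetilde XD^A_t=t^{-\alpha}D^A_t\widetilde X$, we have
\[
f\ast D^A_t\phi_A=t^{-N\alpha}\,\psi\ast D^A_t(\widetilde X^N\phi_A).
\]
Applying~\eqref{eq:decay} to the left side for $t\leq1$ and to the right side for $t\geq1$, we get $M_Af(x)\lesssim\langle x\rangle^{-L}$. Thus $f\in H^p_A$.

It remains to choose $\psi$. Take a real $h\in C_c^\infty$ with $h(sPX)=s^N$ for small $|s|$. Since $s\mapsto sX$ is an integral curve of $X$, the function $u=X^N(h\circ P)$ satisfies $u(0)=N!$. If $\psi\geq0$ is nonzero and supported in $\{u>0\}$, integration by parts gives $\int h\,d(P_*f)=(-1)^N\int u\psi\,dx\neq0$.
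\end{proof}

\section{Coincidence of Hardy spaces}\label{sec:proof}
We now prove Theorem~\ref{thm:main}, in the following slightly stronger form.

\begin{theorem}\label{thm:strong}
For admissible $A$ and $B$, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^p_A\subseteq H^p_B$ for some $p\in(0,1]$;
\item[(ii)] $H^p_A=H^p_B$ for all $p\in(0,1]$;
\item[(iii)] $A=cB$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A=cB$, then $D^A_t=D^B_{t^c}$. We may thus take $\phi_A=\phi_B$, and then $M_A=M_B$. So (iii) implies (ii), which clearly implies (i).

Assume that (i) holds and (iii) fails. Proposition~\ref{prop:limit} provides maps $T_j=\delta^B_{s_j}\delta^A_{t_j}$ converging to some $P\neq0$ with $\det P=0$. Lemma~\ref{lem:test} then provides $f\in C_c^\infty\cap H^p_A$ such that $\nu:=P_*f\neq0$.

\medskip

\noindent\textbf{Step 1.} (\emph{A uniform bound in $H^1_B$}). Let $f_j=D^A_{t_j}f\in C_c^\infty\cap H^p_A$, so that $(T_j)_*f=D^B_{s_j}f_j$. By~\eqref{eq:basic} and Lemma~\ref{lem:graph}, with constants independent of $j$,
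\begin{align*}
\|M_B((T_j)_*f)\|_1=\|M_Bf_j\|_1
&\leq\|M_Bf_j\|_\infty^{1-p}\,\|M_Bf_j\|_p^p\\
&\lesssim\|f_j\|_\infty^{1-p}\,\|M_Af_j\|_p^p
=\|f\|_\infty^{1-p}\,\|M_Af\|_p^p .
\end{align*}
The last equality holds because $D^A_t$ commutes with $M_A$, multiplies $\|\cdot\|_\infty$ by $t^{-\tr(A)}$, and multiplies $\|\cdot\|_p^p$ by $t^{(1-p)\tr(A)}$.

\medskip

\noindent\textbf{Step 2.} (\emph{Passage to the limit}). By dominated convergence, $(T_j)_*f\to\nu$ in $\Ss'$. Step~1 and~\eqref{eq:fatou}, applied to $B$ with exponent $1$, show that $M_B\nu\in L^1$. Hence $\nu$ is absolutely continuous by Lemma~\ref{lem:ac}. But $\nu$ is concentrated on the proper subspace $P\g$, which is a null set. Thus $\nu=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} M.~Bownik, \emph{Anisotropic Hardy spaces and wavelets}, Mem. Amer. Math. Soc. \textbf{164} (2003), no.~781.

\bibitem{BoV} M.~Bownik and J.~T.~van Velthoven, \emph{Triebel--Lizorkin spaces and expansive matrices}, arXiv:2605.13097.

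\bibitem{BW} M.~Bownik and L.-A.~D.~Wang, \emph{A PDE characterization of anisotropic Hardy spaces}, arXiv:2011.10651.

\bibitem{BvV} T.~Bruno and J.~T.~van Velthoven, \emph{Hardy spaces and dilations on homogeneous groups}, arXiv:2307.01698.

\bibitem{CF} J.~Cheshmavar and H.~F\"uhr, \emph{A classification of anisotropic Besov spaces}, Appl. Comput. Harmon. Anal. \textbf{49} (2020), 863--896.

\bibitem{Dz} J.~Dziuba\'nski, \emph{Remark on commutative approximate identities on homogeneous groups}, Proc. Amer. Math. Soc. \textbf{114} (1992), 1015--1016.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes, vol.~28, Princeton University Press, 1982.

\bibitem{Gl} P.~G\l owacki, \emph{Stable semigroups of measures as commutative approximate identities on nongraded homogeneous groups}, Invent. Math. \textbf{83} (1986), 557--582.

\bibitem{KvVV} S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender, \emph{Classification of anisotropic Triebel--Lizorkin spaces}, arXiv:2211.04936.

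\bibitem{Ru} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{vVV} J.~T.~van Velthoven and F.~Voigtlaender, \emph{Classification of anisotropic local Hardy spaces and inhomogeneous Triebel--Lizorkin spaces}, arXiv:2311.07368.

\end{thebibliography}
\end{document}
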